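# Universal asymptotics of the Virasoro operator product expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large spin universality for unitary two-dimensional conformal field theories with $c>1$ and a twist gap: the averaged spectral measure of a product of two primaries tends to that of Virasoro mean field theory. Without any gap, we prove the Collier–Maloney–Maxfield–Tsiares formula for operator product coefficients with one heavy operator, including its constant. The proofs rest on a heat equation on a torus and a long chain of hypergeometric connection formulas.

**Contents**

1. Introduction
2. The crossing equation
3. Floquet solutions of an elliptic heat equation
4. Connection formulas
5. The limit of the chain
6. Functionals dual to the conformal blocks
7. Heavy operators
8. Large spin and Virasoro mean field theory

## 1. Introduction

A correlation function of a conformal field theory has several expansions, and the vacuum term of one controls the tail of another. For the partition function this gives Cardy's formula. For four-point functions at $c>1$, Collier, Gobeil, Maxfield and Perlmutter [1] and Kusuki [2] predicted that, given a twist gap, the operator product data at large spin approach those of the Virasoro vacuum block alone. The latter data are called Virasoro mean field theory. Collier, Maloney, Maxfield and Tsiares [3] predicted a universal double gamma formula for averaged coefficients of heavy operators.

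Rigorous large spin theorems are known for global conformal blocks [4, 5] and for the partition function [4, 6]. The Virasoro four-point problem is left open in [4] and [6]. It involves the blocks in a regime where the internal weight grows while the cross-ratio tends to $1$, which Zamolodchikov's asymptotics [7] does not cover. The closest result is that of Das, Kusuki and Pal [8]. They bound the heavy coefficients up to an undetermined factor, under numerically supported assumptions on the blocks. The crossing transformations constructed in [9] for $c>25$ act on $L^2$-spaces, which do not contain the discrete spectral measures considered here.

Our method is to insert a degenerate field and carry it many times around two of the operators, as in the construction of Verlinde loops [10, 11]. In one channel this moves the saddle point to a region where perturbation theory applies. In the other it produces a chain of gamma function coefficients, whose infinite product is the constant of [3].

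The two results are stated in Sect. 2. Sect. 3 contains the main estimate, which is uniform up to the boundary of the disc of the elliptic nome. The chain is built in Sect. 4 and its limit is computed in Sect. 5. In Sect. 6 we obtain functionals that select a window of momenta in one channel and the vacuum in the other. They are applied in Sects. 7 and 8.

Throughout the paper
$$c=1+6Q^2,\qquad Q=b+b^{-1}>0,\qquad |b|\le1,\quad \operatorname{Re}b>0,\quad \operatorname{Im}b\le0 .$$
A weight $h\ge0$ is written as $h=Q^2/4+P^2$ with $P\in[0,\infty)\cup i[0,Q/2]$. A sign $\pm$ inside a gamma function means the product over both signs. The letters $C,\delta$ denote positive constants that may change from line to line.

The double gamma function has no zeros, is holomorphic for $\operatorname{Re}x>0$, and satisfies
$$\Gamma_b(x+b)=\sqrt{2\pi}\,b^{bx-1/2}\,\Gamma_b(x)/\Gamma(bx),\tag{1.1}$$
$$\Gamma_b(2x)=D\,2^{-2(x-Q/4)^2}\,\Gamma_b(x)\Gamma_b(x+\tfrac b2)\Gamma_b(x+\tfrac1{2b})\Gamma_b(x+\tfrac Q2),\tag{1.2}$$
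$$\log\Gamma_b(\tfrac Q2+x)=-\tfrac12\Big(x^2-\tfrac{b^2+b^{-2}}{12}\Big)\log x+\tfrac34x^2+\mathrm{const}+o(1).\tag{1.3}$$
Here $D$ is independent of $x$, and (1.3) holds as $x\to\infty$ with $\operatorname{Re}x$ bounded below.

## 2. The crossing equation

Fix weights $h_j=Q^2/4+p_j^2>0$, $j=1,2$, and place $h_1,h_2,h_2,h_1$ at $0,z,1,\infty$. The Virasoro blocks in the two channels are
$$F_h(z)=z^{h-h_1-h_2}(1+\cdots),\qquad G_h(z)=(1-z)^{h-2h_2}(1+\cdots).$$
The coefficients of $F_h$ are squared norms, and so are nonnegative. By the Kac formula, the coefficients of both blocks are regular for $|\operatorname{Im}P|<(Q+\operatorname{Re}b)/2$. The only exception is a simple pole of $F_h$ at $h=0$ when $h_1\ne h_2$. The vacuum block is $G_0$.

Barred quantities refer to a second, independent set of parameters $\bar c>1$, $\bar h_1,\bar h_2>0$. We consider the equation
$$\int F_h(z)\bar F_{\bar h}(\bar z)\,d\mu=\int G_h(z)\bar G_{\bar h}(\bar z)\,d\nu,\qquad 0<z,\bar z<1,\tag{2.1}$$
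where $\mu$ is a positive measure and $\nu$ a locally finite complex measure on $[0,\infty)^2$. We assume absolute convergence: both sides stay finite when $\nu$ and the coefficients of the blocks are replaced by their absolute values.

In a unitary theory with a unique vacuum, (2.1) is crossing symmetry for $\langle O_1O_2O_2O_1\rangle$, where $O_1,O_2$ are normalized Hermitian primaries. Then
$$\mu=\sum_{O\ \mathrm{primary}}|C_{12O}|^2\,\delta_{(h_O,\bar h_O)},\qquad \nu(\{0\})=1 .$$
Absolute convergence is convergence of the operator product expansion, together with the Cauchy–Schwarz inequality on the right-hand side.

The density proposed in [3] is $\rho=\rho_0C_0$, where $\rho_0(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b)$ is Cardy's density and
$$C_0(P)=\frac{\Gamma_b(2Q)\,\Gamma_b(\frac Q2\pm ip_1\pm ip_2\pm iP)}{\sqrt2\,\Gamma_b(Q)^3\,\Gamma_b(Q\pm2ip_1)\Gamma_b(Q\pm2ip_2)\Gamma_b(Q\pm2iP)} .$$
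We prove the following two statements.

**A. Heavy operators.** *For every solution of (2.1) and every $\varphi\in C_c(\mathbb R^2)$,*
$$\lim_{R,\bar R\to\infty}\int\frac{\varphi(P-R,\bar P-\bar R)}{\rho(P)\bar\rho(\bar P)}\,d\mu=\nu(\{0\})\int_{\mathbb R^2}\varphi .\tag{2.2}$$
*The integral is over real momenta, and no relation between $R$ and $\bar R$ is required. The same holds for the one-variable equation obtained by deleting all barred quantities.*

**B. Large spin.** *Suppose also that $\nu(\{0\})=1$ and that, apart from the origin, $\mu$ and $\nu$ are supported in $h,\bar h\ge h_{\rm gap}>0$. Then there is a unique positive measure $\mu_{\rm vac}$ on $[0,\infty)$ such that*
$$G_0(z)=\int F_h(z)\,d\mu_{\rm vac}(h),\qquad 0<z<1.\tag{2.3}$$
*For all $\psi\in C_c([0,\infty))$ and $\varphi\in C_c(\mathbb R)$,*
$$\lim_{R\to\infty}\int\psi(h)\,\frac{\varphi(\bar P-R)}{\bar\rho(\bar P)}\,d\mu=\int\psi\,d\mu_{\rm vac}\int_{\mathbb R}\varphi .\tag{2.4}$$

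Equation (2.3) is the definition of Virasoro mean field theory. The average in (2.4) runs over spins near $J=R^2$, in a window whose width is an arbitrarily small fixed multiple of $\sqrt J$.

## 3. Floquet solutions of an elliptic heat equation

Let $r=\operatorname{Re}\beta>0$, $q=e^{-\beta}$ and $\theta_1,\dots,\theta_4\in\mathbb C$. Consider
$$\Psi_{xx}+b^2\Psi_\beta=V\Psi,\qquad V=\sum_{j=1}^4\sum_{l\in\mathbb Z}\frac{\theta_j^2-1/4}{4\sin^2\frac12(x-\omega_j-2il\beta)},\tag{3.1}$$
where $(\omega_j)=(0,\pi,\pi+i\beta,i\beta)$. In the strip $0<\operatorname{Im}x<r$, the potential is a power series in $e^{ix}$ and $qe^{-ix}$ with zero mean in $x$.

We look for solutions
$$\Psi_P=e^{bPx-\beta P^2}u_P,\qquad u_P=\sum_{j,l\ge0}u_{jl}\,e^{ijx}(qe^{-ix})^l,\qquad u_{00}=1.\tag{3.2}$$
Series of this kind were studied in [12]. The recursion for $u_{jl}$ divides by $(bP+i(j-l))^2-b^2(P^2+l)$. Thus $u_{jl}$ is rational in $P$, bounded at infinity, and has no real poles.

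We prove that the series converges in the strip and satisfies two estimates on the *middle line* $x=\xi+i\beta/2$, $\xi\in\mathbb R$. First, in any fixed horizontal strip of the $P$-plane there are finitely many poles. Outside small discs around them,
$$|u_P|\le Ce^{C/r},\qquad |u_P-1|\le C_{r_0}e^{-r/2}\quad(r\ge r_0>0).\tag{3.3}$$
Second, for real $P$,
$$|u_P-1|\le \frac C{|P|r}\qquad\text{if }|P|\ge1,\ |P|r\ge C.\tag{3.4}$$
Both estimates are uniform in $\operatorname{Im}\beta$.

**The potential.** Norms are taken in $\xi\in\mathbb R/2\pi\mathbb Z$, and $\|f\|_*=\sup_\xi\int|\xi-\xi'|^{-1/2}|f(\xi')|\,d\xi'$. The poles of $V$ lie in rows at distances $(l+\frac12)r$ from the middle line. Summation over the rows gives
$$\|V\|_\infty+\|V_\xi\|_1\le Cr^{-2},\qquad \|V\|_2+\|V\|_*\le Cr^{-3/2}.\tag{3.5}$$
For $r\ge1$ we also have $V=O(e^{-r/2})$.

Let $W$ be the primitive of $V$ in $\xi$ with zero mean. Then
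$$|W|\le Cr^{-1},\qquad |W_\beta|\le Cr^{-2}.\tag{3.6}$$
The first bound is clear for $r\ge1$. For $r\le1$, use the function $\partial_x\log\vartheta_1(x/2)+i\operatorname{Im}x/(2r)$, where the theta function has nome $q$. This is the doubly periodic completion of the Weierstrass zeta function of $\mathcal L=2\pi\mathbb Z+2i\beta\mathbb Z$. Its trigonometric expansion in a reduced basis bounds it by $C/\operatorname{dist}(x,\mathcal L)+C/\ell$, where $\ell\ge2r$ is the length of the shortest period. Up to bounded terms, $W$ is a combination of four translates of this function. The second bound follows from Cauchy's inequality.

**Proof of (3.3).** Put $P'=P-ib/4$ and $\mathcal A=b^{-1}\partial_\xi^2+2P'\partial_\xi$. In the variables $\xi,\beta$ the equation for $u$ is
$$bu_\beta+\mathcal Au=b^{-1}Vu .$$
We integrate it from infinity along the ray $\beta+bs$, $s\ge0$. Since $\operatorname{Re}b^{-1}>0$, the semigroup $e^{s\mathcal A}$ acts on continuous periodic functions. The real part of $P$ only produces a translation. Hence $\|e^{s\mathcal A}\|\le Ce^{Cs}$ uniformly in a strip.

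Subtract from $u$ the terms of (3.2) with $j+l<J$. The remainder $E$ must satisfy
$$E(\beta)=-b^{-1}\int_0^\infty e^{s\mathcal A}(VE+S)(\beta+bs)\,ds,$$
where the known function $S$ is $O(e^{-Jr/2})$ for $r\ge1$ and $O(r^{-2})$ for $r\le1$. Choose $J$ so large that this decay beats the growth of the semigroup. Since $\int_0^\infty\|V(\beta+bs)\|_\infty ds\le C/r$, iteration converges and gives $|E|\le Ce^{-Jr/2+C/r}$.

The solution is holomorphic and $4\pi i$-periodic in $\beta$. Its Taylor–Fourier coefficients obey the recursion, so they are the $u_{jl}$. Poles in $P$ come only from the subtracted terms. This proves (3.3). Cauchy's inequalities for $u_{jl}$ then give convergence in the whole strip.

**Proof of (3.4).** Put $u=e^\chi v$ with $\chi=W/(2bP')$. By (3.6), $\chi=O(1/(|P|r))$. For real $P$ the semigroup is bounded, and
$$v(\beta)=1-b^{-1}\int_0^\infty e^{s\mathcal A}\big(Mv-2(\chi_\xi v)_\xi\big)(\beta+bs)\,ds,\qquad M=\chi_{\xi\xi}-\chi_\xi^2-b^2\chi_\beta .\tag{3.7}$$
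If $|P|r\ge1$, then (3.5) and (3.6) give
$$\|M\|_1\le C|P|^{-1}r^{-2},\qquad \|\chi_\xi\|_1+\|\chi_\xi\|_*\le C|P|^{-1}r^{-3/2}.\tag{3.8}$$

Let $H_s$ be the convolution kernel of $e^{s\mathcal A}$. For $s\le1$, the quantity $|H_s|+s^{1/2}|\partial_\xi H_s|$ is bounded by the periodization of $Cs^{-1/2}e^{-\delta(\xi+2Ps)^2/s}$. For $s\ge1$ it is bounded by $C$, because the $k$-th multiplier has modulus at most $e^{-sk^2\operatorname{Re}b/2}$. On $I_j=[j/|P|,(j+1)/|P|]$ we obtain
$$\int_{I_j}|H_s|\,ds\le\frac C{|P|},\qquad 
\int_{I_j}|\partial_\xi H_s|\,ds\le\begin{cases}C|P\xi|^{-1/2},&j=0,\ |\xi|\le\pi,\\ C(j|P|)^{-1/2},&j\ge1.\end{cases}$$
For $j\ge1$, the width of the Gaussian changes by a bounded factor on $I_j$, and we integrate over its centre. For $j=0$, we extend the integral to $(0,\infty)$ and use the integral representations of the Bessel functions $K_{1/2}$ and $K_0$.

The bounds (3.8) persist for the pointwise suprema of $M$ and $\chi_\xi$ over $s\in I_j$, with $r$ replaced by $r+j/|P|$. This follows from Cauchy's formula in $\beta$, once $L=|P|r\ge4$. Therefore (3.7) gives
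$$|v-1|\le C\sup|v|\Big(\sum_{j\ge0}(L+j)^{-2}+L^{-3/2}+\sum_{j\ge1}j^{-1/2}(L+j)^{-3/2}\Big)\le\frac CL\sup|v| .$$
The supremum is over $\operatorname{Re}\beta\ge r$, and it is finite by (3.3). For large $L$ it is at most $2$, and (3.4) follows.

## 4. Connection formulas

**Continuation in $x$.** Assume $\theta_1\notin\{-1,-2,\dots\}$. A function $f$ holomorphic in a disc of the $\beta$-plane determines the *Frobenius solution with datum $f$*,
$$\Psi=x^{1/2+\theta_1}\sum_{m\ge0}f_m(\beta)x^{2m},\qquad f_0=f .$$
If $V=(\theta_1^2-\frac14)x^{-2}+\sum_lV_lx^{2l}$, its coefficients satisfy
$$4m(m+\theta_1)f_m=-b^2f_{m-1}'+\sum_{l<m}V_lf_{m-1-l}.$$

Let $d(\beta)$ be the distance to the boundary of the disc divided by its radius, and put $|f|_m=\sup d^m|f|$. Nagumo's inequality states that $|f'|_m\le Cm|f|_{m-1}$. If $|V_l|\le C\varrho^{-2l}$, we get
$$|f_m|_m\le Cm^{-1}\sum_{l<m}\varrho^{-2l}|f_{m-1-l}|_{m-1-l}.$$
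Hence the series converges for $|x|<\varrho/2$ on the disc of half the radius, however small the disc is. The same argument applies at a regular point, with data $\Psi$ and $\Psi_x$.

Finitely many such steps continue a solution along any path avoiding the poles of $V$. The result is bounded by a constant times the supremum of the data. The constant depends only on the disc, the path and bounds for the coefficients. The argument also applies to $q^{-P^2}\Psi$ on a disc centred at $q=0$.

**Conformal blocks.** For the moment allow four weights $h_j=Q^2/4+p_j^2$, and put
$$\theta_1=2ibp_1+b^2,\qquad\theta_j=2ibp_j\quad(j=2,3,4).$$
The sign of $p_1$ can be chosen so that $\theta_1$ is not a negative integer. Let
$$z=\vartheta_2^4/\vartheta_3^4,\qquad \Pi=z^{Q^2/4-h_1-h_2}(1-z)^{Q^2/4-h_2-h_3}\,\vartheta_3^{\,3Q^2-4\sum h_j}.$$

Consider the BPZ equation [13] for a function $\Phi(w,z)$ with a degenerate field of weight $-\frac12-\frac34b^2$ at $w$ and weights $Q^2/4-\theta_j^2/(4b^2)$ at $0,z,1,\infty$. Fateev, Litvinov, Neveu and Onofri [14] brought it to the form (3.1). In our notation the substitution is $w=z\operatorname{sn}^2(\vartheta_3^2x/2)$, with squared modulus $z$, and
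$$\Phi=\Pi\,\Big(\frac{z\vartheta_3^4}4\Big)^{\frac14+\frac{\theta_1}2}\Big[w\Big(1-\frac wz\Big)(1-w)\Big]^{\frac14+\frac{b^2}2}\Big(\frac{\vartheta_4(x/2)}{\vartheta_4(0)}\Big)^{b^2}\Psi .$$
The behaviour $\Phi\sim w^{(1+b^2+\theta_1)/2}F(z)$ corresponds to the datum $F/\Pi$.

We recall the usual derivation of connection formulas for degenerate blocks; see, for example, [15]. Expand the five-point block in $z$ at fixed $w/z$, with internal weight $Q^2/4+P^2$. The Ward identities express each coefficient as a differential operator applied to the leading one. Thus, for generic $P$, we get formal solutions
$$\Psi=q^{P^2}\sum_{m\ge0}q^m\,\mathcal D_m\psi(x),\qquad \mathcal D_0=1,\tag{4.1}$$
where $\psi$ is any solution of
$$\psi''=\Big(b^2P^2+\frac{\theta_1^2-1/4}{4\sin^2(x/2)}+\frac{\theta_2^2-1/4}{4\cos^2(x/2)}\Big)\psi .\tag{4.2}$$
The operators $\mathcal D_m$ do not depend on $\psi$. Their coefficients are rational in $e^{ix}$, and they commute with $x\mapsto-x$.

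If $\psi\sim x^{1/2+\theta_1}$ at zero, the same Ward identities show that (4.1) is the formal Frobenius solution with datum $16^{-P^2}F_h/\Pi$. If $\psi$ is $e^{bPx}$ times a power series in $e^{ix}$ with constant term $1$, then (4.1) equals $\Psi_P$ by uniqueness of the recursion. So every linear relation between these solutions of (4.2) and their reflections holds for the corresponding solutions of (3.1).

The Frobenius solution of (4.2) is
$$(2\sin\tfrac x2)^{\frac12+\theta_1}(\cos\tfrac x2)^{\frac12+\theta_2}\,{}_2F_1\big(\tfrac{1+\theta_1+\theta_2}2+ibP,\tfrac{1+\theta_1+\theta_2}2-ibP;1+\theta_1;\sin^2\tfrac x2\big).$$
Put
$$a(\lambda;\theta,\theta')=\frac{\Gamma(\lambda)\Gamma(\lambda+\frac12)}{\Gamma(\lambda+\frac{1+\theta\pm\theta'}2)},\qquad B_0=\frac{2^{\theta_1-1/2}\Gamma(1+\theta_1)}{\sqrt\pi}.$$
By Gauss's connection formula, the solution with datum $F_h/\Pi$ is
$$16^{P^2}\big(B(P)\Psi_P+B(-P)\Psi_{-P}\big),\qquad B(P)=B_0\,e^{\frac{i\pi}2(\frac12+\theta_1)}a(ibP;\theta_1,\theta_2).\tag{4.3}$$
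As $P\to+\infty$, we have $B(P)\sim B_0(bP)^{-1/2-\theta_1}$, and $B(-P)/B(P)$ stays bounded.

These formal identities are analytic ones. Indeed, the series $\Psi_{\pm P}$ converge and can be continued to a circle around $x=0$. Cauchy's formula on that circle shows that the block converges and that $F_h/\Pi$ extends to $\operatorname{Re}\beta>0$. By the maximum principle, the block and the whole expression (4.3) are holomorphic in $P$ wherever the coefficients of the block are regular.

We return to $h_3=h_2$, $h_4=h_1$, with $p_3=p_2$, $p_4=p_1$. Put
$$x_n=(n+\tfrac12)\pi+i\beta/2 .$$
For a function $F(z)$, let $\mathcal S_nF(\beta)$ be the value at $x_n$ of the Frobenius solution with datum $F/\Pi$. It is continued along the segment from $0$ to $x_0$, and then along the middle line. Thus $\mathcal S_nF_h$ is (4.3) evaluated at $x_n$.

**The crossed channel.** Let
$$\kappa=\frac1{2b^2}\sum_j\big(\theta_j^2-\tfrac14\big)-\frac12,\qquad\tilde\beta=\frac{\pi^2}\beta .$$
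Jacobi's imaginary transformation shows that the substitution
$$\Psi(x,\beta)=(\beta/\pi)^\kappa\, e^{b^2x^2/(4\beta)}\,\tilde\Psi(i\pi x/\beta,\tilde\beta)\tag{4.4}$$
preserves (3.1), with $\theta_2$ and $\theta_4$ exchanged. Since $2\kappa-1-2\theta_1=3Q^2-4\sum h_j$, it takes the datum $G_h/\Pi$ to the block datum of the transformed equation. Here the latter is normalized by $(\pi x/\beta)^{1/2+\theta_1}$.

Take $\beta$ real and small. The poles of $V$ lie on the lines $\operatorname{Re}x=j\pi$. Applying (4.4) with centre $j\pi$ to the solutions (3.2), we obtain in the strip $j\pi<\operatorname{Re}x<(j+1)\pi$ the solutions
$$T_j(y)=(\beta/\pi)^\kappa\exp\Big(\frac{\pi^2}\beta\Big(y+\frac{bx}{2\pi}\Big)^2\Big)\,(1+\cdots).$$
The dots denote a power series in $e^{-\pi(x-j\pi)/\beta}$ and $e^{-\pi((j+1)\pi-x)/\beta}$. For generic $y$ this form determines the solution, so either side of the strip may be used as the centre. By (4.3), the solution with datum $G_h/\Pi$, where $h=Q^2/4-y^2$, is
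$$16^{-y^2}B_0\sum_{\epsilon=\pm1}a(\epsilon by;\theta_1,\theta_4)\,T_0(\epsilon y).$$

Crossing the line $\operatorname{Re}x=j\pi$ at height $\beta/2$ is a connection problem for (4.2). Its exponents $(\theta,\theta')$ are $(\theta_2,\theta_3)$ for odd $j$ and $(\theta_1,\theta_4)$ for even $j$. With $\lambda=b(y+jb/2)$, the result is
$$T_{j-1}(y)=\mathsf t_j\,T_j(y)+\mathsf r_j\,T_j(-y-jb),\qquad 
\mathsf t_j=\frac{\Gamma(\lambda)\Gamma(\lambda+\frac12)^2\Gamma(\lambda+1)}{\Gamma(\lambda+\frac{1\pm\theta\pm\theta'}2)}.\tag{4.5}$$
To check this, write $a_\pm(\lambda)=a(\lambda;\pm\theta,\theta')$. A half-turn multiplies the two Frobenius solutions by $e^{i\pi(1/2\pm\theta)}$. Their Wronskian gives
$$a_+(\lambda)a_-(-\lambda)-a_-(\lambda)a_+(-\lambda)=2\lambda^{-1}\sin\pi\theta .$$
Eliminating them yields $\mathsf t_j=\lambda a_+(\lambda)a_-(\lambda)$. It also shows that $\mathsf r_j\sin2\pi\lambda$ is a Laurent polynomial in $e^{i\pi\lambda}$. Integer $\theta$ is covered by continuity.

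Iterating (4.5), we arrive at
$$\mathcal S_nG_h=16^{-y^2}\Big(\frac\beta\pi\Big)^{\kappa}e^{-b^2\beta/16}\sum_{\epsilon=\pm1}\sum_{l=0}^nA_l(\epsilon y)\,e^{\pi^2\eta^2/\beta+i\pi b\eta/2}\,v_{\epsilon l},\tag{4.6}$$
where
$$\eta=\epsilon y+(2n+1-4l)\frac b4,\qquad A_0(y)=B_0\,a(by;\theta_1,\theta_4)\prod_{j=1}^n\mathsf t_j .$$
The $v_{\epsilon l}$ are values of Floquet series on the middle line of the transformed equation.

In a vertical strip of the $y$-plane the terms of (4.6) have finitely many poles. Away from them $|A_l|\le Ce^{C|y|}$, and (3.3) gives
$$v_{\epsilon l}=1+O(e^{-\operatorname{Re}\tilde\beta/2})\qquad(\operatorname{Re}\tilde\beta\ge\delta).\tag{4.7}$$
Formula (4.6) extends to all $\operatorname{Re}\beta>0$. The whole sum is holomorphic for $|\operatorname{Re}y|<(Q+\operatorname{Re}b)/2$, since its polar parts vanish for small real $\beta$.

## 5. The limit of the chain

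Apply (1.2) to $\Gamma_b(Q\pm2iP)$ and then use (1.3). This gives
$$\rho(P)\sim K\,16^{-P^2}e^{\pi QP}P^\gamma,\qquad \gamma=4(h_1+h_2)-\frac{c+1}4=\theta_1-\kappa,\tag{5.1}$$
$$K=\frac{2^{Q^2/4}\,\Gamma_b(2Q)}{D^2\,\Gamma_b(Q)^3\,\Gamma_b(Q\pm2ip_1)\Gamma_b(Q\pm2ip_2)}>0.$$

From now on $n$ is even. Define
$$Y=\frac Q2+(2n+1)\frac b4,\qquad K_n=2^{-Q^2}\,b^{1/2+\theta_1}\,Y^{\kappa+1/2}\,\frac{A_0(Q/2)}{B_0}.$$
Write $[x]_m=\Gamma(b(Q+mb+x))$. At $y=Q/2$ the factors of $A_0/B_0$ are
$$a(\tfrac{bQ}2;\theta_1,\theta_4)=\frac{[-\frac Q2]_0[-\frac b2]_0}{[2ip_1]_0[0]_0},\qquad \mathsf t_{2m+1}=\frac{[\pm\frac1{2b}]_m}{[\pm2ip_2]_m},$$
$$\mathsf t_{2m+2}=\frac{[\frac b2\pm\frac1{2b}]_m\,[\frac b2]_m^2}{[b+2ip_1]_m[-2ip_1]_m[b]_m[0]_m}.$$

In each $\mathsf t_j$, the numerator and denominator have equally many arguments, with equal sums. By (1.1), the product over $0\le m<n/2$ therefore telescopes, each $[x]_m$ giving $\Gamma_b(Q+x)/\Gamma_b(Q+x+nb/2)$. By (1.3), the factors depending on $n$ are together asymptotic to $(nb/2)^{-\kappa-1/2}$. This cancels the power of $Y$.

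The four gamma functions in $a$ are absorbed by one more use of (1.1), which also cancels $b^{1/2+\theta_1}$. Thus
$$\lim_{n\to\infty}K_n=\frac{2^{-Q^2}\,\Gamma_b(Q\pm\frac b2)\Gamma_b(Q\pm\frac1{2b})\Gamma_b(Q\pm\frac Q2)}{\Gamma_b(Q)^2\,\Gamma_b(Q\pm2ip_1)\Gamma_b(Q\pm2ip_2)}=K.\tag{5.2}$$
The last equality is the product of (1.2) at $x=Q/2$ and at $x=Q$.

## 6. Functionals dual to the conformal blocks

For large $n$ and $R$ define
$$\Lambda_RF=\frac1{KR^\gamma B(R)}\int_{-\sqrt{nR}}^{\sqrt{nR}}e^{-\pi\omega^2+\beta R^2-2\pi YR-ib\beta R/2}\,\mathcal S_nF(\beta)\,d\omega,\qquad \beta=\frac{\pi(Y+i\omega)}R .$$
We always let $R\to\infty$ first, at fixed $n$. Then $\beta\to0$ uniformly on the contour, while $\operatorname{Re}\tilde\beta$ stays bounded below.

**The direct channel.** Fix a large $P_0$. Let $\sigma(h)$ be the right-hand side of (5.1) for $P\ge P_0$, and let $\sigma(h)=1/F_h(\frac12)$ for smaller $h$. Put $t=\operatorname{Re}P-R$. We claim that for each $N\ge1$, all large $n$ and all $R\ge R_n$,
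$$\big|\sigma(h)\Lambda_RF_h-e^{-\pi t^2}\big|\le \frac{C_N}n\,e^{-N|t|}\qquad\text{for all }h.\tag{6.1}$$

For $P\ge P_0$, formula (4.3) gives
$$\sigma\Lambda_RF_h=\frac{P^\gamma B(P)}{R^\gamma B(R)}\,e^{-\pi Yt^2/R}\int e^{-\pi\omega^2-2\pi i\omega t'+ib\beta t/2}\,\hat u\,d\omega,\tag{6.2}$$
where
$$t'=t+\frac{t^2}{2R},\qquad \hat u=u_P+\frac{B(-P)}{B(P)}e^{-2bPx_n}u_{-P}.$$

Suppose $|t|\ge R/2$. Then $|e^{-\pi Yt^2/R}|\le e^{-\delta n|t|}$. By (3.3), the remaining factors contribute at most $Ce^{C|t|}$. Since $C$ and $\delta$ are independent of $n$, (6.1) follows.

Suppose $|t|\le R/2$. The factor before the integral is bounded independently of $n$, and tends to $1$ locally uniformly in $t$. Move the contour by $-iN\operatorname{sgn}t$. On the rectangle swept out we have $P\operatorname{Re}\beta\ge\delta n$, so (3.4) gives $\hat u=1+O(1/n)$.

On the new contour $|e^{-2\pi i\omega t'}|\le e^{-4N|t|}$ and $|e^{ib\beta t/2}|\le e^{|t|}$. The short sides contribute $O(e^{-\pi nR+|t|})$. Hence the contribution of $\hat u-1$ to (6.2) is $O(n^{-1}e^{-2N|t|})$. The contribution of $1$ is $O(e^{-2N|t|})$ and tends to $e^{-\pi t^2}$ locally uniformly. This gives (6.1) in this range.

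For the remaining bounded range of $h$, (3.3) and the maximum principle give $|\sigma\mathcal S_nF_h|\le C_ne^{CR/n}$. A pole at $h=0$ is compensated by $\sigma$, because the first coefficient of $F_h$ is $(h+h_2-h_1)^2/(2h)$. Since $|e^{\beta R^2-2\pi YR}|=e^{-\pi R\operatorname{Re}Y}$, the proof of (6.1) is complete.

**The crossed channel.** For fixed large $n$, uniformly in large $R$,
$$|\Lambda_RG_h|\le C\,16^he^{-\delta h},\qquad \lim_{R\to\infty}\Lambda_RG_h=\begin{cases}K_n/K,&h=0,\\0,&h>0.\end{cases}\tag{6.3}$$
In this part the constants may depend on $n$.

Put $Z=Y+i\omega$. A term of (4.6) contributes
$$\frac{16^{-y^2}A_l(\epsilon y)}{KR^{\gamma+\kappa}B(R)}\int Z^\kappa\, e^{-\pi\omega^2+i\pi b(\eta-Z)/2-b^2\beta/16}\;e^{\pi R\mathcal E}\,v_{\epsilon l}\,d\omega,\qquad \mathcal E=Z-2Y+\frac{\eta^2}Z .\tag{6.4}$$
Here $1/(R^{\gamma+\kappa}B(R))\sim b^{1/2+\theta_1}R^{1/2}/B_0$.

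Since $\mathcal E$ is even in $\eta$, we may take $\operatorname{Re}\eta\ge0$ when estimating it. With $\alpha=\operatorname{Re}Y$ and $\Delta=\alpha-\operatorname{Re}\eta$, direct calculation gives
$$\operatorname{Re}\mathcal E=-2\Delta+\frac{\Delta^2}\alpha-\frac\alpha{|Z|^2}\Big(\operatorname{Im}\eta-\Big(1-\frac\Delta\alpha\Big)\operatorname{Im}Z\Big)^2.\tag{6.5}$$
Nonnegative weights correspond to $y\in[0,Q/2]\cup i\mathbb R$. On this set $\Delta=Q/2-\operatorname{Re}y$ for the term $\epsilon=1$, $l=0$. All other terms have $\Delta\ge\operatorname{Re}b/2$.

Consider first a small disc around $y=Q/2$, on which $A_0$ is holomorphic. Call the term $\epsilon=1$, $l=0$, with $v$ replaced by $1$, the main term. For real $y\le Q/2$ it is $O(e^{-\pi R\Delta})$, because integration of the last part of (6.5) compensates the factor $R^{1/2}$. At $y=Q/2$ we have $\mathcal E=-\omega^2/Z$. Laplace's method shows that the integral is asymptotic to $Y^{\kappa+1/2}R^{-1/2}$, so the main term tends to $K_n/K$.

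The difference between $\Lambda_RG_h$ and the main term is holomorphic in the disc. We estimate it on the boundary, chosen to avoid the poles of the separate terms. All terms other than $\epsilon=1$, $l=0$ are exponentially small there.

In the remaining term, $v-1$ supplies the factor $e^{-\pi R\alpha/(2|Z|^2)}$ by (4.7). Together with the last part of (6.5), this gives $e^{-\delta R}$ uniformly in $\omega$, with $\delta$ independent of the small disc. Shrink the disc until $3\pi|\Delta|<\delta/2$ for this term. The difference is then exponentially small on the boundary, and hence in the disc.

For the other nonnegative weights, all terms have $\Delta\ge\delta$. The same is true on small circles around the finitely many poles, inside which we again use the maximum principle. On the contour, $R\alpha/|Z|^2\ge\delta$. So (6.4) is bounded by
$$C\,|16^{-y^2}|\,e^{C|y|-\delta R}\int e^{-\pi\omega^2+C|\omega|-\delta(\operatorname{Im}\eta-(1-\Delta/\alpha)\operatorname{Im}Z)^2}\,d\omega .$$
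Since $0\le1-\Delta/\alpha\le1$, this is at most $C|16^{-y^2}|e^{-\delta|y|^2-\delta R}$. This proves (6.3).

## 7. Heavy operators

We treat (2.1) and its one-variable version together. Let $m$ be the image of $\mu/(\sigma\bar\sigma)$ under $(h,\bar h)\mapsto(\operatorname{Re}P,\operatorname{Re}\bar P)$. Denote by $m_k$ its mass in the unit box with integer corner $k$, and by $|k|$ the $\ell^1$-norm.

Two rough bounds are needed:
$$\int16^{h+\bar h}e^{-\varepsilon(h+\bar h)}\,d|\nu|<\infty\quad\text{for all }\varepsilon>0,\qquad m_k\le Ce^{N_0|k|}\quad\text{for some }N_0\ge0 .\tag{7.1}$$

For the first, apply (4.3) to the transformed equation at $\tilde\beta=\varepsilon/2$ and at the point $\pi/2+i\tilde\beta/2$. For large $P$ the first term dominates, and by (3.4) the value has modulus at least $16^he^{-\varepsilon h}$. By Sect. 4, this value is bounded by a constant times the supremum of $|G_h|$ on a fixed small disc. Absolute convergence of (2.1) now gives the claim.

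For the second, let $P\in[R,R+1]$, $\beta=L/R$ and $x=\beta(1+i/2)$, with $L$ a large constant. Since $\operatorname{Im}b\le0$, we have $\operatorname{Re}(bPx)\ge L\operatorname{Re}b$. By (3.4), the solution (4.3) has modulus at least $16^{P^2}e^{-CR}$ at this point.

In the variables $x/\beta$ and $(\beta'-\beta)/\beta^2$, where $\beta'$ is the running time, the coefficients of (3.1) obey bounds independent of $R$. So the estimate of Sect. 4 gives
$$\sup_{|\beta'-\beta|\le\delta\beta^2}|F_h(z(\beta'))|\ge16^{P^2}e^{-CR}.$$
Now $1-z(\beta)\sim16e^{-\pi^2/\beta}$. If $\delta$ is small, then $|z(\beta')|\le z_R:=(1+z(\beta))/2$ on this disc. Positivity of the coefficients gives $F_h(z_R)\ge16^{P^2}e^{-CR}$. For bounded $h$ we use $z=\frac12$ instead.

For $z,\bar z\ge\frac12$, the right-hand side of (2.1) is at most $C(1-z)^{-2h_2}(1-\bar z)^{-2\bar h_2}$. Since $\mu$ is positive and $1-z_R\ge e^{-CR}$, the second bound in (7.1) follows.

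Both sides of (2.1) converge normally near the real points. We may therefore apply $\mathcal S_n$ under the integrals in each variable. By (3.3), (4.3), (4.6) and (7.1), the resulting integrals converge locally uniformly on the product of the half-planes $\operatorname{Re}\beta>0$. They are equal there by analytic continuation, so we may apply $\Lambda_R\bar\Lambda_{\bar R}$.

By (6.3), (7.1) and dominated convergence,
$$\lim_{R,\bar R\to\infty}\int\Lambda_RF_h\;\bar\Lambda_{\bar R}\bar F_{\bar h}\;d\mu=\nu(\{0\})\,\frac{K_n\bar K_n}{K\bar K}.\tag{7.2}$$
Take $N=N_0+1$ in (6.1). Put $\mathbf R=(R,\bar R)$ and $g(t,\bar t)=e^{-\pi(t^2+\bar t^2)}$. The integral in (7.2) differs from $(g*m)(\mathbf R)$ by at most
$$\frac Cn\int e^{-N|\mathbf s-\mathbf R|}\,dm(\mathbf s).\tag{7.3}$$

Because $g$ and $m$ are positive, this implies
$$m_k\le C_n+\frac Cn\sum_je^{-N|j-k|}\,m_j\tag{7.4}$$
whenever all coordinates of $k$ are large. In one variable, the finitely many other $k$ are included by increasing $C_n$.

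Fix $n$ with $(C/n)\sum_je^{-|j|}<1$ and iterate (7.4). By (7.1) the remainder tends to zero, so $\sup_km_k<\infty$ in one variable.

In two variables we must also include the boxes with one bounded coordinate. Put the corresponding cross-ratio equal to $\frac12$ in (2.1). This gives a one-variable equation, and the result just proved bounds those $m_k$ uniformly. Hence (7.4) again holds for all $k$, and $\sup_km_k<\infty$.

Now (7.3) is $O(1/n)$ uniformly in $\mathbf R$. Let $R,\bar R\to\infty$, and then let $n\to\infty$. By (7.2) and (5.2),
$$(g*m)(\mathbf R)\longrightarrow\nu(\{0\}).$$

We finish as in Wiener's Tauberian theorem. The translates of $m$ are vaguely relatively compact. Any limit $m_\infty$ is tempered and satisfies $g*m_\infty\equiv\nu(\{0\})$. The Fourier transform of $g$ has no zeros, so $m_\infty$ is $\nu(\{0\})$ times Lebesgue measure. Since $\sigma\sim\rho$, statement A is proved.

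## 8. Large spin and Virasoro mean field theory

Assume the hypotheses of statement B. By linearity we may take $\varphi\ge0$ with integral $1$. Let $m_R$ be the projection to the $h$-axis of the measure $\varphi(\bar P-R)\,d\mu/\bar\rho(\bar P)$. For large $R$ it is supported in $[h_{\rm gap},\infty)$.

Fix $z\in(0,1)$. As an equation in $\bar z$, (2.1) is a one-variable crossing equation with a positive measure on the left. By the twist gap, the measure on the right has mass $G_0(z)$ at $\bar h=0$. Statement A gives
$$\int F_h(z)\,dm_R(h)\longrightarrow G_0(z),\qquad 0<z<1 .$$

Since $F_h(z)\ge z^{h-h_1-h_2}$, the measures $m_R$ are locally bounded. Positivity of the coefficients also gives
$$F_h(z)\le(z/z')^{h-h_1-h_2}F_h(z'),\qquad z<z'<1,$$
so the tails of the integrals are uniformly small. By Sect. 4, $F_h(z)$ is continuous in $h>0$. Thus every vague limit of $m_R$ satisfies (2.3).

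It remains to show that (2.3) has only one solution. Let $\lambda$ be the difference of two solutions, and write $F_h=z^{h-h_1-h_2}\sum_ja_j(h)z^j$. By uniqueness of the Laplace transform, the sum over $j\ge0$ of the measures $a_j\lambda$, translated by $j$, is zero. Since $a_0=1$, the measure $\lambda$ vanishes on $[0,1)$, then on $[1,2)$, and so on. Hence $m_R\to\mu_{\rm vac}$, and statement B is proved.

In particular, let $h$ lie in the support of $\mu_{\rm vac}$ and let $\varepsilon>0$. For every large $J$, the product $O_1\times O_2$ contains a Virasoro primary with left weight within $\varepsilon$ of $h$ and spin within $\varepsilon\sqrt J$ of $J$.

The solution of (2.3) is evaluated in [1] from the fusion kernel of Ponsot and Teschner [16]. It has density $\rho(P)$ on $P>0$. If $h_j=\alpha_j(Q-\alpha_j)$ with $0<\alpha_j<Q/2$, it also has atoms at the weights $\alpha(Q-\alpha)$ with real $\alpha=\alpha_1+\alpha_2+kb<Q/2$, $k=0,1,\dots$. These are the Regge trajectories of [1]. This closed form is quoted here, and it is not used in the proofs.

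Our results concern averages over fixed windows of momenta, and we make no claim for a single spin. The formula of [3] is also expected when two or three of the operators are heavy. Those cases involve crossing on the torus and in genus two, and they are not covered by this paper.
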